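\documentclass[a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mg}{\mathcal{M}_g}
\newcommand{\mgbar}{\overline{\mathcal{M}}_g}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\age}{age}

\title{The birational type of the moduli spaces of multiple-spin curves}
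\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10, 14E08, 14H42}
\keywords{spin curves, theta characteristics, Kodaira dimension, uniruledness}

\begin{document}

\begin{abstract}
We study the components of the moduli space of curves of genus $g$ with $m$ spin structures. For all $m$ and all $g\ge 6$ we determine which components are uniruled. We prove that the others are of general type, with the exception of the space of even spin curves of genus $8$ and the possible exception of two further spaces. For $m=2$ we determine the Kodaira dimension of every component in every genus.
\end{abstract}

\maketitle

\section{Introduction}

Seven suitably chosen bitangents determine a plane quartic, and all of its theta characteristics, by rational operations. One may therefore mark any number of spin structures on a curve of genus $3$ and the moduli space stays unirational~\cite{DO}. In higher genus each new spin structure adds ramification over the boundary of $\mgbar$, and one expects a transition from uniruled spaces to spaces of general type. This paper locates the transition.

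For one spin structure the answer is known. It rests on Cornalba's compactification~\cite{Cor} and on Ludwig's analysis of its singularities~\cite{Lud}. By work of Farkas and Verra~\cite{Far,FV1,FV2}, the space $\cS_g^+$ of even spin curves is uniruled for $g\le7$, has Kodaira dimension $0$ for $g=8$, and is of general type for $g\ge9$. The space $\cS_g^-$ of odd spin curves is uniruled for $g\le 11$ and of general type for $g\ge12$.

The moduli space $\cS_g^m$ of curves with $m$ spin structures was compactified by Sert\"oz~\cite{Ser2}, who also classified its components and described its singularities with a view to birational questions. In his thesis~\cite{Ser1} he computed the class of the divisor of pairs of theta hyperplanes with a common point of contact. He deduced that the space of pairs of odd spin structures has big canonical class for $g\ge10$, so that it is of general type provided its singularities are mild enough. In the other direction, the pencils on Nikulin surfaces of~\cite{FV1} are rational curves on some spaces of pairs. We know of no other results on the Kodaira dimension for $m \ge 2$, beyond those inherited from $m=1$.

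\subsection{Idea of the proof and main results}

We work over $\mathbb C$. The theta characteristics of a curve form an affine space over $\Ff_2$, and a component of $\cS_g^m$ depends only on the affine span of the $m$ marked ones. We name a component by listing the parities of all elements of this span. Two distinct spin structures give $\cS_g^{++}$, $\cS_g^{+-}$ or $\cS_g^{--}$. Three distinct odd ones give $\cS_g^{----}$ if they are syzygetic and $\cS_g^{+---}$ if they are azygetic.

\begin{theorem}\label{thm:main}
Let $g\ge6$ and $m\ge1$.
\begin{enumerate}
\item The following components of $\cS_g^m$ are uniruled:
\[
\cS_g^-\ \ (g\le11),\qquad \cS_g^+,\ \cS_g^{+-},\ \cS_g^{--}\ \ (g\le 7),\qquad \cS_6^{----}.
\]
\item The components $\cS_8^+$, $\cS_7^{----}$ and $\cS_6^{+---}$ have non-negative Kodaira dimension.
\item Every other component is of general type.
\end{enumerate}
\end{theorem}

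The statements on $\cS_g^\pm$ are those of Farkas and Verra. In particular, from genus $8$ on, two distinct spin structures always force general type, and this bound is sharp. For pairs the classification is complete in every genus.

\begin{theorem}\label{thm:double}
Let $g\ge 2$. The space $\cS_g^{++}$ is uniruled for $g\le5$ and of general type for $g\ge6$. The spaces $\cS_g^{+-}$ and $\cS_g^{--}$ are uniruled for $g\le7$ and of general type for $g\ge8$.
\end{theorem}

\begin{remark}
We do not determine the exact Kodaira dimension of $\cS_7^{----}$ and $\cS_6^{+---}$. Nor do we classify the components with $m\ge3$ in genus $4$ and $5$; see Remark~\ref{rem:low}.
\end{remark}

We construct pluricanonical forms as products of sections of powers of the Hodge bundle which vanish to high order on the boundary. A single criterion, valid for all $m$, shows that such products extend to a resolution. The factors come from three sources. Some live on $\mgbar$ or on $\cS_g^\pm$, as in~\cite{Far,FV2}. Some live on the moduli space of Prym curves, which enters through the difference of two spin structures. The remaining ones need several spin structures at once: a resultant of two, and a new determinant of eight. Below genus $7$ we obtain rational curves by moving a curve on a rational surface while it stays everywhere tangent to a fixed reducible curve. The two methods meet exactly, which is why the list in Theorem~\ref{thm:main}(1) is complete.

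\subsection{Outline of the paper}

In Section~\ref{sec:setup} we describe the components and their boundary. In Section~\ref{sec:criterion} we prove the criterion for general type. In Section~\ref{sec:forms} we construct the forms, and in Section~\ref{sec:products} we multiply them. Section~\ref{sec:uniruled} contains the constructions of rational curves, and Section~\ref{sec:proofs} assembles the main theorems. Appendix~\ref{app:age} proves an estimate on automorphisms of stable curves which is needed for the criterion.

\section{Components and their boundary}\label{sec:setup}

\subsection{Affine spaces of spin structures}

Let $V\simeq\Ff_2^{2g}$ be the $2$-torsion of the Jacobian of a curve, with the Weil pairing. We identify a theta characteristic $\eta$ with the quadratic form $q(\alpha)=h^0(\eta\otimes\alpha)+h^0(\eta)$ on $V$~\cite{Mum1}. These forms make up an affine space $Q$ over $V$. The parity of $q+\alpha$ is the parity of $q$ plus $q(\alpha)$, so parity is a polynomial of degree $2$ on $Q$.

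For an affine subspace $\Lambda\subset Q$ let $W\subset V$ be its space of translations. Let $\cS_g(\Lambda)$ be the connected \'etale cover of $\mg$ defined by the pointwise stabilizer of $\Lambda$ in $\Sp(V)$. By~\cite[\S7]{Ser2}, every component of $\cS_g^m$ is isomorphic to some $\cS_g(\Lambda)$, and every affine isomorphism $\Lambda\to\Lambda'$ preserving parity is induced by an element of $\Sp(V)$. This justifies the names in the introduction. We write $\cS_g^{8-}$ for the space in which $\Lambda$ consists of eight odd forms.

An inclusion $\Lambda'\subset\Lambda$ gives a finite cover $\cS_g(\Lambda)\to\cS_g(\Lambda')$. General type passes up such a cover, and uniruledness passes down.

\begin{lemma}\label{lem:three}
If $\dim\Lambda\ge3$, then $\cS_g(\Lambda)$ covers $\cS_g^{++}$ or $\cS_g^{8-}$.
\end{lemma}
\begin{proof}
A polynomial of degree at most $2$ on $\Ff_2^3$ has an even number of zeros.
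\end{proof}

\subsection{Forms and their orders}

Let $\Ee$ be the Hodge bundle and $\lambda=\det\Ee$. Let $\delta=\sum\delta_i$ be the boundary class of the stack $\mgbar$ and $\kappa_1=12\lambda-\delta$. We compactify $\cS_g(\Lambda)$ by normalizing $\mgbar$ in it.

A boundary divisor over $\Delta_0$ has a vanishing cycle $v\in V\setminus\{0\}$, defined up to the stabilizer of $\Lambda$. The affine function $q\mapsto q(v)$ on $\Lambda$ is well defined, and its linear part is $\alpha\mapsto\langle\alpha,v\rangle$. We say that the divisor has \emph{type $1$} or \emph{type $0$} if this function is constant with that value. Otherwise it has \emph{mixed type}. The Dehn twist along $v$ fixes $q$ if and only if $q(v)=1$, and its square acts trivially on $Q$. Hence the cover is unramified along divisors of type $1$ and simply ramified along the other divisors over $\Delta_0$.

\begin{definition}
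A \emph{form of weight $w\in\mathbb Q$} on $\cS_g(\Lambda)$ is a formal root $F$ of a non-zero section $F^n$ of $\lambda^{nw}$. Its \emph{order} along a boundary divisor is computed in a local generator of $\lambda$ on $\mgbar$. It is always measured in the parameter $t$ for which the node of the stable curve has equation $xy=t$, also where the cover ramifies.
\end{definition}

Products and positive rational powers of forms are forms. An effective divisor of class $w\lambda-\sum b_jD_j$, where the $D_j$ are boundary divisors, gives a form of weight $w$. Its order along $D_j$ is at least $b_j$ divided by the ramification index.

\begin{lemma}\label{lem:sep}
Let $g\ge4$, and let $F$ be a form of weight $w$ and of order at least $b$ along all divisors over $\Delta_0$. Then $F$ has non-negative order along every boundary divisor. Its order is at least $12b-w$ over $\Delta_1$ and at least $(6i+18)b-(i+1)w$ over $\Delta_i$ for $2\le i\le9$.
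\end{lemma}
\begin{proof}
For forms on $\mg$ the first claim holds because the Satake boundary of $\mg$ has codimension $2$, and the inequalities are those of~\cite[Theorem~1.1]{FP}. In general, apply this to the coefficients of the characteristic polynomial of $F^n$ over $\mg$. If the $k$-th coefficient has order at least $k\beta$ for every $k$, then every root has order at least $\beta$.
\end{proof}

\section{A criterion for general type}\label{sec:criterion}

The following proposition takes the place of a classification of the non-canonical singularities. Its proof is a variant of the Reid--Tai argument of~\cite{HM,Lud} which takes vanishing along the boundary into account.

\begin{proposition}\label{prop:criterion}
Let $g\ge4$ and let $F$ be a form of weight $w\le13$ on $\cS_g(\Lambda)$. Suppose that $F$ has order
\begin{enumerate}
\item at least $2$ along divisors of type $1$, and at least $3/2$ along all divisors over $\Delta_0$;
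\item at least $2$ along the divisors over $\Delta_i$ for $i\ge4$.
\end{enumerate}
Then $\cS_g(\Lambda)$ has non-negative Kodaira dimension. If $w<13$, it is of general type.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sep}, the orders of $F$ over $\Delta_1,\Delta_2,\Delta_3$ are at least $5,6,2$. Take $n$ sufficiently divisible and $G\in H^0(\mgbar,\lambda^{n(13-w)})$. Since $K_{\mgbar}+\delta=13\lambda-\delta$~\cite{HM}, the product $\Omega=F^nG$ is an $n$-canonical form on $\cS_g(\Lambda)$. As $\lambda$ is big, it suffices to show that $\Omega$ is regular along every prime divisor $E$ of a smooth projective model mapping to the coarse space of $\mgbar$.

Let $C$ be the stable curve at a general point of $E$, and let $s$ be a local equation of $E$ there. After taking a root of $s$, the moduli map lifts to the deformation space of $C$. The lift is equivariant for an automorphism $\sigma$ of $C$, the monodromy around $E$. Choose coordinates $t_j,x_k$ on the deformation space such that the $t_j$ smooth the nodes and are permuted by $\sigma$ up to scalars, and the $x_k$ are eigenvectors of $\sigma$. Then
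\[
\Omega=\varphi\cdot\prod_j t_j^{\,nc_j}\cdot\Bigl(\bigwedge_j\frac{dt_j}{t_j}\wedge\bigwedge_k dx_k\Bigr)^{n},
\]
where $\varphi$ is holomorphic in the $\sqrt{t_j}$ and the $x_k$. Here $c_j+1$ is our bound for the order of $F$. We may take $c_j=4$ for a node cutting off a subcurve of genus one, $c_j=1$ for the other separating nodes and for nodes of type $1$, and $c_j=1/2$ otherwise.

Let $\nu$ denote the order in $s$, a rational number. If $z$ is an eigen-coordinate with eigenvalue $e^{2\pi ia}$, $0\le a<1$, then $\nu(z)\in a+\mathbb Z_{\ge0}$. On an orbit of $l$ nodes, $\nu(t_j)$ has a constant value $\nu_0>0$. The $l$ eigen-coordinates in the span of these $t_j$ have orders at least $\nu_0$, lying in distinct classes of $(\nu_0+\frac1l\mathbb Z)/\mathbb Z$. So their orders add up to at least $l\nu_0+(l-1)/2$. The wedge of the logarithmic differentials of all eigen-coordinates has at most a simple pole along $E$. Therefore $\Omega$ is regular along $E$ as soon as
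\begin{equation}\label{eq:reid}
\sum_k\nu(x_k)+\sum_jc_j\,\nu(t_j)+\sum_{\text{orbits}}\frac{l-1}2\ \ge\ 1 .
\end{equation}

If $\sigma\ne1$, the left side is at least the number $\mu(C,\sigma)$ of Appendix~\ref{app:age}, and \eqref{eq:reid} follows from Lemma~\ref{lem:age}. Suppose $\sigma=1$. If $C$ is smooth, then $\Omega$ is the pullback of a holomorphic form. Otherwise the $\nu(t_j)$ are positive integers, and \eqref{eq:reid} is clear unless there is a single node and $\nu(t_1)=1$. In that case the monodromy around $E$ is one Dehn twist, and it fixes $\Lambda$ pointwise. So the node is separating or of type $1$, and $c_1\ge1$.
\end{proof}

\begin{remark}\label{rem:low}
If $\Lambda=Q$, there are no divisors of type $1$. The Petri divisor in genus $4$ and the trigonal divisor in genus $5$ give forms of order $1$ and weights $17/2$ and $8$. Their powers with exponent $3/2$ show that $\cS_4(Q)$ and $\cS_5(Q)$ are of general type. So both types of component occur in these genera as well.
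\end{remark}

\section{Forms on the moduli of multiple-spin curves}\label{sec:forms}

\begin{proposition}\label{prop:forms}
The following forms exist. The last column is a lower bound for the order along a divisor with vanishing cycle $v$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l}
\text{form}&\text{attached to}&\text{weight}&\text{order}\\ \hline
B&6\le g\le11&s_g&1\\
T_q&q\text{ even}&4&q(v)\\
Z_q&q\text{ odd}&g+8&\frac{g+2}4,\ 1\ \text{ for }q(v)=1,\ 0\\
P_\alpha&\alpha\ne0,\ 6\le g\le 9&p_g&1,\ \rho_g\ \text{ for }\langle\alpha,v\rangle=0,\ 1\\
R_{q,q'}&q\ne q'\text{ odd}&2g+10&\frac{g+1}2,\ \frac{g+3}4,\ 2\ \text{ if two, one, none of }q(v),q'(v)\text{ equal }1
\end{array}
\]
The constants are
\[
\begin{array}{c|cccccc}
g&6&7&8&9&10&11\\ \hline
s_g&47/6&15/2&22/3&36/5&7&7\\
p_g&7&20/3&7&13/2&&\\
\rho_g&3/4&7/12&7/8&9/16&&
\end{array}
\]
Over $\Delta_i$ with $i\ge4$, the form $B$ has order at least $8$ if $g=8,9,11$ and at least $6$ if $g=10$.
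\end{proposition}

The proof occupies the next three subsections.

\subsection{Forms from known divisor classes}

For $g=7,8,9,11$ the form $B$ comes from a Brill--Noether divisor, whose class is proportional to $(g+3)\lambda-\frac{g+1}6\delta_0-\sum i(g-i)\delta_i$. For $g=6$ it comes from the Petri divisor, of slope $47/6$. Both classes are in~\cite{EH}. For $g=10$ we use the divisor of curves on K3 surfaces, of slope $7$~\cite{FP}, together with Lemma~\ref{lem:sep}.

On $\cS_g^-$ one has $\delta_0=\alpha_0+2\beta_0$, where $\alpha_0$ has type $1$ and $\beta_0$ has type $0$. The odd spin curves whose theta divisor is non-reduced form a divisor of class $(g+8)\lambda-\frac{g+2}4\alpha_0-2\beta_0-\cdots$~\cite{FV2}. This gives $Z_q$.

On the moduli space $\overline{\mathcal R}_g$ of Prym curves $(C,\alpha)$ one has $\delta_0=\delta_0'+\delta_0''+2\delta_0^{\rm ram}$, where $\delta_0^{\rm ram}$ is the divisor with $\langle\alpha,v\rangle=1$. For $g=2i+1$ there is an effective divisor of class proportional to
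\[
(3i+1)\lambda-\tfrac i2(\delta_0'+\delta_0'')-\tfrac{2i+1}4\,\delta_0^{\rm ram}-\cdots
\]
by~\cite[Theorem~0.2]{FL}. For $g=6$ the ramification of the Prym map gives an effective class $7\lambda-\delta_0'-\delta_0''-\frac32\delta_0^{\rm ram}-\cdots$~\cite[Theorem~0.6]{FL}. These give $P_\alpha$ for $g=6,7,9$.

\subsection{The Prym form in genus eight}

We use the divisor on which the Mukai bundle acquires a section after twisting by $\alpha$. It was studied by Bruns~\cite{Bru}; we give a short computation of the class we need.

Consider irreducible curves of genus $8$ with at most one node whose normalization has no $g^1_4$. Their complement in $\mathcal M_8\cup\Delta_0$ has codimension $2$. On such a curve, every torsion-free sheaf $A$ of rank one and degree $5$ with $h^0(A)\ge2$ is a globally generated line bundle with $h^0(A)=2$. We pass to the normalization of a dominating component of the space of these $A$. It is finite over the base outside codimension $2$, and at the end we take the norm.

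Let $\pi$ be the universal curve, $\cA$ a universal bundle and $\cL=\omega_\pi\otimes\cA^{-1}$. The bundles $\pi_*\cA$, $\pi_*\cL$, $\pi_*\cL^2$ have ranks $2,4,11$. Call their first Chern classes $e',e,f$. The map $\Sym^2\pi_*\cL\to\pi_*\cL^2$ defines, through its maximal minors, a map from $\pi_*\cL^2$ to a line bundle $\mathcal N$ of class $f-5e$. By Serre duality this is an extension
\[
0\to\cA\otimes\pi^*\mathcal N\to\cE\to\cL\to0 ,
\]
and $\chi(\cE)=0$ on the fibers.

Put $a=\langle\cL,\cL\rangle$, $b=\langle\cL,\omega_\pi\rangle$ and $d=e+e'$. Riemann--Roch gives $d=\lambda+\frac12(a-b)$ and $f=\lambda+2a-b$. Since $\cA$ is a quotient of $\pi^*\pi_*\cA$, which has rank two, we have $\kappa_1-2b+a=\langle\cA,\cA\rangle=5e'$. Solving for $a$ and $b$ we find $f=5d-5e'+\kappa_1-5\lambda$. As $\chi(A)=-2$,
\[
-c_1(R\pi_*\cE)=2(f-5e)-2d-8e+8e .
\]
To evaluate this, note that the two equations give $a=4d-5e'+\kappa_1-4\lambda$ and $b=2d-5e'+\kappa_1-2\lambda$, hence $2a-b=6d-5e'+\kappa_1-6\lambda$. Thus $f-5e=d+\kappa_1-5\lambda$ and
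\[
-c_1(R\pi_*\cE)=2\kappa_1-10\lambda=14\lambda-2\delta .
\]
The universal Prym bundle $\alpha$ has $\langle\alpha,\alpha\rangle=-\frac12\delta_0^{\rm ram}$, and $\alpha^2$ is supported on the exceptional curves~\cite[\S1]{FL}. So the canonical section of $(\det R\pi_*(\cE\otimes\alpha))^{-1}$ has class $14\lambda-2\delta+\frac12\delta_0^{\rm ram}$. Its square root has weight $7$ and orders at least $1$ and $7/8$.

It remains to see that the section is not zero. On a general curve, $\cE$ is the stable bundle $E_C$ with canonical determinant and six sections, independently of $A$~\cite{Muk}. By~\cite{Ray}, the locus of $\xi\in J(C)$ with $h^0(E_C\otimes\xi)>0$ is a divisor in $|2\Theta|$, and it contains $0$. No divisor in $|2\Theta|$ contains all $2$-torsion points, since the theta group acts irreducibly on $H^0(2\Theta)$. Hence $h^0(E_C\otimes\alpha)=0$ for some $\alpha\ne0$. We conclude by the irreducibility of $\mathcal R_8$.

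\subsection{Theta functions and the resultant}\label{sec:res}

Let $\theta_q$ be the theta function with characteristic $q$. For even $q$ we put $T_q=\theta_q(0)^8$. For odd $q$ let $h_q=\sum_i\partial_i\theta_q(0)\,\omega_i$, where the $\omega_i$ are the normalized differentials. Up to roots of unity, $h_q$ is a section of $\Ee\otimes\lambda^{1/2}$. On a general curve it is the differential whose divisor is twice the effective divisor of $q$.

Choose a symplectic basis in which $v$ is the first $a$-cycle. The terms of the theta series then carry the factors $t^{(k+q(v)/2)^2/2}$ with $k\in\mathbb Z$. This gives the order of $T_q$, and the following two facts.
\begin{enumerate}
\item[(a)] We have $h_q=t^{q(v)/8}h_q'$, with $h'_q$ a regular section of $\Ee$ after the base change $t=u^2$.
\item[(b)] If $q(v)=0$, the limit of $h_q'$ has no residue. So, as a section of the dualizing sheaf, it vanishes at the node.
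\end{enumerate}

For distinct odd $q,q'$ let $R_{q,q'}$ be the Deligne symbol $\langle h_q,h_{q'}\rangle$. It is a section of $\kappa_1+(2g-2)\lambda=(2g+10)\lambda-\delta$, and it vanishes where the two differentials have a common zero. This is the divisor of~\cite{Ser1}. The section is not zero: on a hyperelliptic curve take two disjoint sums of $g-1$ distinct Weierstrass points, and use that $\cS_g^{--}$ is irreducible.

By (a), the order of $R_{q,q'}$ is at least $1+\frac{g-1}4\,(q(v)+q'(v))$, the sum being taken in $\mathbb Z$. If $q(v)=q'(v)=0$, then by (b) the divisors of $h'_q$ and $h'_{q'}$ both pass through the double point of the surface $xy=u^2$. Their intersection number there is at least $2$, which adds $1$ to the order in $t$. This completes the proof of Proposition~\ref{prop:forms}.

\subsection{A determinant of eight spin structures}

\begin{proposition}\label{prop:N}
On $\cS_6^{8-}$ there is a form $N$ of weight $9$. Its order is at least $3/2$ along divisors of type $1$, and at least $1$ along all divisors over $\Delta_0$.
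\end{proposition}

\begin{proof}
Choose distinct $q_0,q_\infty\in\Lambda$. Name the other elements $q_1,\dots,q_6$ so that the four planes through $q_0$ missing $q_\infty$ are $\{q_0,q_i,q_j,q_k\}$ with
\begin{equation}\label{eq:triples}
ijk=123,\quad156,\quad246,\quad345 .
\end{equation}
Let $\eta_i$ be the theta characteristic of $q_i$, and let $s_i=\sqrt{h_{q_i}}$ be its section, which has weight $1/4$. For the triples \eqref{eq:triples} we have $\eta_i\eta_j\eta_k\simeq\omega\otimes\eta_0$, by an isomorphism which is determined up to sign by its square. The space $H^0(\omega\otimes\eta_0)$ has dimension $10$. It contains the six sections $s_0\omega_l$ and the four sections $s_is_js_k$. Let $N_{0,\infty}$ be their determinant.

\emph{Weight and orders.} Take an arc meeting a boundary divisor generally, with $t=u^2$. Resolve the total space, with exceptional curve $E$, so that $E^2=-2$. Put $b_i=1-q_i(v)\in\{0,1\}$. Then $\eta_i$ extends to a line bundle $L_i$ with $L_i^2=\omega(-b_iE)$~\cite{Cor}. By (a) and (b), $s_i$ is $t^{q_i(v)/16}$ times a regular section of $L_i$. Moreover
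\[
L_iL_jL_k=\omega L_0(-nE),\qquad n=\tfrac12(b_i+b_j+b_k-b_0)\in\{0,1\},
\]
because an affine function has an even number of zeros on a plane. So all ten sections extend to $\cH=\pi_*(\omega L_0)$. Riemann--Roch gives
\[
c_1(\cH)=\lambda+\tfrac38\kappa_1-\tfrac{b_0}8\delta=\tfrac{11}2\lambda-\tfrac{3+b_0}8\,\delta .
\]
The determinant contains $s_0$ six times and each of $s_1,\dots,s_6$ twice. Its weight is therefore $\frac{11}2-1+\frac{18}4=9$, and its order is at least
\begin{equation}\label{eq:Norder}
\frac12+\frac14q_0(v)+\frac18\sum_{i=1}^6q_i(v).
\end{equation}
For type $1$ this is $3/2$. For type $0$ we have $n=1$, so the four products vanish on $E$. The sections $s_0\omega_l$ span at most a line in $H^0(E,\omega L_0)\simeq\mathbb C^2$, because $\omega|_E$ is trivial. But $\cH$ surjects onto this space, since $R^1\pi_*(L_iL_jL_k)=0$. So the determinant gains a factor $u$, and the order is at least $1$.

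Let $N$ be the geometric mean of the $N_{0,\infty}$ over all $56$ choices. For mixed type, exactly four of the eight values $q(v)$ equal $1$, and the mean of \eqref{eq:Norder} is $1$.

\emph{Non-vanishing.} All choices of $(\Lambda,q_0,q_\infty)$ are equivalent under $\Sp(V)$, so one example suffices. Degenerate to a line with elliptic tails $E_1,\dots,E_6$ attached at general points $z_1,\dots,z_6$. Smooth all nodes with the same parameter $t$. A quadratic form is then a tuple of forms on the $E_j[2]$.

For each $j$ choose a surjective affine map from $\Ff_2^3=\{0,1,\dots,6,\infty\}$ to the affine plane of forms on $E_j[2]$. We require the fiber over the odd form to be $\{j,0\}$ for $j\le3$ and $\{j,\infty\}$ for $j\ge4$. Then $q_j$ is odd exactly on $E_j$, the form $q_0$ is odd exactly on $E_1,E_2,E_3$, and $q_\infty$ is odd exactly on $E_4,E_5,E_6$. This is an affine space of eight odd forms.

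Up to non-zero constants, the leading term of $\omega_j$ on the line is $t\,dx/(x-z_j)^2$, and that of the period $\tau_{jk}$ is $t^2/(z_j-z_k)^2$~\cite[Chapter~III]{Fay}. The leading term of $h_{q_j}$ is a multiple of $\omega_j$. By the heat equation, that of $h_{q_0}$ is a multiple of $\tau_{23}\omega_1+\tau_{13}\omega_2+\tau_{12}\omega_3$. So after rescaling, $s_j$ tends to $1/(x-z_j)$. The section $s_0$ tends to a function $\bar s_0$ which has poles at $z_1,z_2,z_3$ and does not vanish at $z_4,z_5,z_6$. It suffices to show that the ten functions
\[
\frac{\bar s_0}{(x-z_l)^2},\qquad\frac1{(x-z_i)(x-z_j)(x-z_k)}
\]
are linearly independent.

The last four have only simple poles, so a relation cannot involve the first six. After clearing denominators, the last four become the cubics with roots indexed by $456$, $234$, $135$, $126$. These are independent even when $z_1=z_2$ and the points are otherwise distinct. Indeed, only the first does not vanish at $z_1$. Of the other three, only the last does not vanish at $z_3$. The remaining two are not proportional.
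\end{proof}

\section{Components of non-negative Kodaira dimension}\label{sec:products}

\begin{notation}
On $\cS_g(\Lambda)$ let $P$ be the geometric mean of the $P_\alpha$ for $\alpha\in W\setminus\{0\}$. Let $T$, $Z$ and $R$ be the geometric means of the $T_q$, $Z_q$ and $R_{q,q'}$ over all even forms, all odd forms and all pairs of odd forms in $\Lambda$.
\end{notation}

\begin{theorem}\label{thm:table}
The first eleven spaces in Table~\ref{tab} are of general type. The last two have non-negative Kodaira dimension.
\end{theorem}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|c|c}
\text{space}&F&\text{weight}&\text{order, mixed type}\\ \hline
\cS_6^{++}&B^{1/2}\,P\,T^{1/2}&155/12&3/2\\
\cS_7^{++}&B^{9/10}P^{3/5}T^{1/2}&51/4&3/2\\
\cS_8^{++}&B^{1/2}\,P\,T^{1/2}&38/3&13/8\\
\cS_8^{+-}&B^{5/12}\,P\,T^{3/8}Z^{1/12}&116/9&7/4,\ 3/2\\
\cS_8^{--}&B^{1/4}P^{17/20}R^{1/5}&779/60&247/160\\
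\cS_9^{--}&B\,P^{1/6}R^{1/6}&259/20&51/32\\
\cS_{10}^{--}&B^{17/14}R^{1/7}&179/14&47/28\\
\cS_{11}^{--}&B^{5/4}R^{1/8}&51/4&27/16\\
\cS_7^{+---}&B^{9/20}P^{27/40}T^{1/8}R^{3/16}&103/8&3/2,\ 3/2\\
\cS_7^{8-}&B^{1/4}P^{3/4}R^{1/4}&103/8&3/2\\
\cS_6^{8-}&B^{1/2}N&155/12&3/2\\ \hline
\cS_7^{----}&B^{2/5}P^{3/5}R^{1/4}&13&3/2\\
\cS_6^{+---}&P\,T^{1/8}R^{1/4}&13&3/2,\ 3/2
\end{array}
\]
\caption{Lower bounds for the orders. In every row the bound is $2$ for type $1$ and $3/2$ for type $0$. Two entries refer to the values $1$ and $0$ of the even form on $v$.}\label{tab}
\end{table}

\begin{proof}
The entries follow from Propositions~\ref{prop:forms} and~\ref{prop:N} by addition. We list the bounds for the geometric means along divisors of mixed type. There, exactly half of the forms in $\Lambda$ take the value $1$ on $v$.
\begin{itemize}
\item For $P$ the bound is $\rho_g$, $(1+2\rho_g)/3$ or $(3+4\rho_g)/7$, according as $\dim\Lambda=1$, $2$ or $3$.
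\item For $T$ on $\cS_g^{++}$ it is $1/2$.
\item For $R$ it is $8/3$ on $\cS_7^{----}$ and $19/7$ on $\cS_7^{8-}$.
\item For $R$ on $\cS_g^{+---}$ it is $(g+7)/6$ or $(g+2)/3$, according as the even form takes the value $1$ or $0$.
\end{itemize}
For example, the two mixed orders on $\cS_7^{+---}$ are
\[
\tfrac9{20}+\tfrac{27}{40}\cdot\tfrac{13}{18}+\tfrac18+\tfrac3{16}\cdot\tfrac73=\tfrac32,\qquad
\tfrac9{20}+\tfrac{27}{40}\cdot\tfrac{13}{18}+\tfrac3{16}\cdot3=\tfrac32 .
\]
So condition (1) of Proposition~\ref{prop:criterion} holds in each row. Condition (2) is empty for $g\le7$. For $g\ge8$ the exponent of $B$ is at least $1/4$, and it exceeds $1$ for $g=10$. The other factors have non-negative order by Lemma~\ref{lem:sep}, so (2) holds as well. The weight is less than $13$ in the first eleven rows.
\end{proof}

\section{Uniruled components}\label{sec:uniruled}

The space $\cS_g(\Lambda)$ is irreducible and finite over $\mg$. To prove that it is uniruled, it is therefore enough to find a rational curve through \emph{one} point over a general curve $C$.

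\subsection{Contact curves}

The following lemma extends the classical construction of families of contact conics of a plane quartic. Let $S$ be a smooth projective rational surface. Let $C=\{f=0\}\subset S$ be a smooth curve of genus at least $3$ without automorphisms. Let $\Phi_1,\dots,\Phi_k$ be effective divisors, not containing $C$, which cut even divisors $2D_1,\dots,2D_k$ on $C$. Put $\Phi=\sum\Phi_j$, $D=\sum D_j$ and
\[
U=H^0(\Phi,I_D\otimes\cO(C)).
\]
This space contains $f$. By Riemann--Roch,
\begin{equation}\label{eq:U}
\dim U\ge\tfrac12\,\Phi\cdot(C-\Phi-K_S).
\end{equation}
On $\Phi$ we have $I_D^2\subset(f)$. So for $s\in U$ the quotient $s^2/f$ is a section of $\cO_\Phi(C)$.

\begin{lemma}\label{lem:contact}
\begin{enumerate}
\item Let $s_t\in U$ and $f_t\in H^0(S,\cO(C))$ be families with $s_0=f_0=f$ and $f_t|_\Phi=s_t^2/f$. Then for small $t$ each $\Phi_j$ cuts an even divisor on $C_t=\{f_t=0\}$.
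\item If $H^1(S,\cO(C-\Phi))=0$ and $\dim U\ge2$, there is such a family over $\mathbb A^1$ which is not isotrivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Away from $C$, the restriction of $f_t$ to $\Phi_j$ is a unit times a square. So the local intersection numbers of $C_t$ and $\Phi_j$ are even there. Near a point $p\in C\cap\Phi_j$ their sum is independent of $t$, hence even. So the number at $p$ is even too.

(2) Take $s\in U$ not proportional to $f$. Lift $s$ and $s^2/f$ to sections $f'$ and $f''$ on $S$, and put $s_t=f+ts$ and $f_t=f+2tf'+t^2f''$. The total space $X$ of the family maps onto $S$ with degree at most $2$. If the family were isotrivial, $X$ would be birational to $C\times\Pp^1$, since $C$ has no automorphisms. For the same reason, a birational involution of $X$ would act trivially on $C$. Then $S$ would dominate $C$, which is impossible.
\end{proof}

\subsection{Genus six}

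A general curve of genus $6$ lies in $|{-2K}|$ on the quintic del Pezzo surface $S$, where $K=K_S$. The map $|{-2K}|\dashrightarrow\mathcal M_6$ is generically finite~\cite{SB}. The system $|{-K}|$ cuts the complete canonical series on $C$.

\begin{proposition}\label{prop:six}
The spaces $\cS_6^{----}$ and $\cS_6^{+-}$ are uniruled.
\end{proposition}

\begin{proof}
Take four odd theta characteristics forming a plane. Let $\Phi_1,\dots,\Phi_4\in|{-K}|$ cut twice their divisors. Then $D\sim2K_C$, so $D$ is cut by a section of $\cO(C)$. Its restriction to $\Phi$ lies in $U$. It is not proportional to $f$, because $H^0(\cO(C-\Phi))=H^0(2K)=0$. Also $H^1(2K)=0$. Lemma~\ref{lem:contact} gives a non-isotrivial family on which the four theta characteristics are rationally defined.

For $\cS_6^{+-}$, let $\Phi_1\in|{-K}|$ cut twice an odd theta characteristic, and let $\eta$ be an even one. Let $A$ be the class of a conic on $S$, so that $A^2=0$, $A\cdot C=4$ and $h^1(-2A)=h^1(K+2A)=1$. The square of a section of $\eta\otimes A|_C$ extends to a section of $-K+2A$ on $S$ if and only if its image in $H^1(K+2A)$ is zero. This is one quadratic equation on a space of dimension $4$. So there is $\Phi_2\in|{-K}+2A|$ cutting $2D_2$, with $D_2\in|\eta\otimes A|_C|$.

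Now $C-\Phi=-2A$, and \eqref{eq:U} gives $\dim U\ge3$. The section $s^2/f$ extends to $S$ if and only if its image in $H^1(-2A)\simeq\mathbb C$ is zero, and the extension is then unique. The solutions form a quadric in $\Pp U$, or all of $\Pp U$, and $[f]$ is one of them. Hence a line or a conic of solutions $[s_t]$ passes through $[f]$.

The curves $C_t$ move. Indeed, for $s$ near $f$ the equation $s^2=c^2f^2$ with $c$ near $1$ forces $s=cf$, since $s+cf$ is not a zero divisor on $\Phi$. As $C$ is general, they also move in moduli. By Lemma~\ref{lem:contact}(1) they carry the theta characteristics $\frac12\Phi_1|_{C_t}$ and $\frac12\Phi_2|_{C_t}-A|_{C_t}$. These are odd and even respectively, because parity is constant in families.
\end{proof}

\subsection{Pairs in the other genera}

\begin{proposition}\label{prop:low}
The spaces $\cS_g^{++}$, $\cS_g^{+-}$, $\cS_g^{--}$ are uniruled for $g\le5$. The spaces $\cS_7^{+-}$ and $\cS_7^{--}$ are uniruled.
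\end{proposition}

\begin{proof}
For $g\le3$ the moduli space with full level two structure is rational~\cite{DO}, and it covers every component.

\emph{Genus $4$.} The curve $C$ has type $(3,3)$ on a smooth quadric. Choose odd forms $q_1,\dots,q_4$ such that $q_1+q_2+q_3$ and $q_1+q_2+q_4$ are even and distinct. Let the $\Phi_j$ be the sections by the four tritangent planes. Then $H^1(\cO(-1,-1))=0$, and \eqref{eq:U} gives $\dim U\ge4$. Lemma~\ref{lem:contact} gives a family preserving the span of the $q_j$. This span contains pairs of all three kinds.

\emph{Genus $5$.} The discriminant of the net of quadrics through $C$ is a general plane quintic $\Gamma$. It carries a $2$-torsion point $\varepsilon$ with $h^0(\varepsilon(1))=0$, and $J(C)$ is the Prym variety of $(\Gamma,\varepsilon)$~\cite[Chapitre~VI]{Bea}. The correspondence between $C$ and $(\Gamma,\varepsilon)$ is birational, and $J(C)[2]=\varepsilon^\perp/\varepsilon$ as symplectic spaces~\cite{Mum2}.

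Let $q$ be the odd quadratic form of $\cO_\Gamma(1)$, so that $q(\varepsilon)=1$. If $\nu\ne0$ and $q(\nu)=0$, then $\nu(1)$ is effective, and a conic cuts twice its divisor. Choose $\xi$ with $q(\xi)=0$ and $\langle\xi,\varepsilon\rangle=1$. The form $q+\xi$ is odd and vanishes on $\varepsilon$, so it descends to an odd form $\bar q$ on $J(C)[2]$.

Choose $\alpha_1,\alpha_2\in J(C)[2]$ with $\langle\alpha_1,\alpha_2\rangle=1$, and lift them to $\nu_1,\nu_2\in\varepsilon^\perp$ with $q(\nu_i)=0$. The form $q$ vanishes on the five elements
\[
\xi,\quad\xi+\varepsilon,\quad\nu_1,\quad\nu_2,\quad\nu_1+\nu_2+\varepsilon ,
\]
and their sum is zero. Let $\Phi_1,\dots,\Phi_5$ be their conics. Then $D$ is cut on $\Gamma$ by another quintic, so $\dim U\ge2$. Lemma~\ref{lem:contact} gives a non-isotrivial family $\Gamma_t$ on which $\varepsilon,\xi,\nu_1,\nu_2$ are rationally defined.

The corresponding curves of genus $5$ carry the forms $\bar q$, $\bar q+\alpha_1$ and $\bar q+\alpha_2$. We may choose $\bar q(\alpha_1)=\bar q(\alpha_2)$ to be $1$ or $0$, and this yields pairs of all three kinds.

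\emph{Genus $7$.} This is the construction of Farkas and Verra. By~\cite[Theorem~0.2]{FV1}, a general $(C,\alpha)$ lies on a K3 surface $S$ with a line bundle $e$ such that $e|_C=\alpha$ and $e^2=\cO(\sum N_i)$, where the $N_i$ are $(-2)$-curves disjoint from $C$. Choose an odd theta characteristic $\cO_C(D)$ such that $\alpha(D)$ has the desired parity. Since $\cO_C(C)=\omega_C$, there is a pencil in $|C|$ with base scheme $2D\subset C$. Its general member carries the theta characteristics $\cO(D)$ and $e(D)$. The pencil is not isotrivial, since $S$ is not ruled.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
The uniruled cases are Propositions~\ref{prop:six} and~\ref{prop:low}, as $\cS_6^{----}$ covers $\cS_6^{--}$. For $g\ge9$, the spaces $\cS_g^{++}$ and $\cS_g^{+-}$ cover $\cS_g^+$, which is of general type~\cite{Far}. For $g\ge12$, the space $\cS_g^{--}$ covers $\cS_g^-$, which is of general type~\cite{FV2}. The remaining cases are the first eight rows of Table~\ref{tab}.
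\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a component $\cS_g(\Lambda)$. The case $\dim\Lambda=0$ is~\cite{Far,FV1,FV2}, and the case $\dim\Lambda=1$ is Theorem~\ref{thm:double}. Suppose $\dim\Lambda\ge2$. If $g\ge8$, or if $\Lambda$ contains two even forms, the component covers a space of pairs which is of general type.

So let $g=6$ or $7$, and let $\Lambda$ contain at most one even form. If $\dim\Lambda\ge3$, the component covers $\cS_g^{8-}$ by Lemma~\ref{lem:three}, and it is of general type by Theorem~\ref{thm:table}. Four spaces with $\dim\Lambda=2$ remain. The space $\cS_6^{----}$ is uniruled by Proposition~\ref{prop:six}. By Theorem~\ref{thm:table}, the space $\cS_7^{+---}$ is of general type, and $\cS_7^{----}$ and $\cS_6^{+---}$ have non-negative Kodaira dimension.
\end{proof}

\appendix
\section{Automorphisms of small age}\label{app:age}

The \emph{age} of a linear map of finite order, with eigenvalues $e^{2\pi ia}$ and $0\le a<1$, is the sum of the numbers $a$. Let $\sigma$ be an automorphism of a stable curve $C$. For a component $X$ of the normalization let $P_X\subset X$ be the set of branches of nodes. Put $H=\bigoplus_XH^1(X,T_X(-P_X))$.

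If $o$ is an orbit of $l_o$ nodes, then $\sigma^{l_o}$ multiplies their smoothing parameters by some $e^{2\pi ia_o}$ with $0\le a_o<1$. Put $c_o=4$ if the nodes cut off subcurves of genus one, $c_o=1$ for other separating nodes, and $c_o=1/2$ for non-separating nodes. Define
\[
\mu(C,\sigma)=\age(\sigma|H)+\sum_o\Bigl(\frac{l_o-1}2+c_oa_o\Bigr).
\]

\begin{lemma}\label{lem:age}
If $g\ge4$ and $\sigma\ne1$, then $\mu(C,\sigma)\ge1$.
\end{lemma}

The proof follows the pattern of~\cite[\S1]{HM}, and we use the following result from there. On a smooth curve $X$ of genus at least $2$, a non-trivial automorphism has age at least $1$ on $H^1(T_X)$, with three exceptions. These are the hyperelliptic involution in genus $2$, of age $0$, and the hyperelliptic involution in genus $3$ and the bielliptic involutions in genus $2$, of age $1/2$. We also use that adding an orbit of points $p$ to a stable pointed curve adds the eigenvalues of $\bigoplus T_pX$.

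\begin{proof}
Suppose $\mu(C,\sigma)<1$. An orbit with $a_o=0$ can be smoothed equivariantly, and this does not change $\mu$. So assume $a_o>0$ for all $o$. Then $\sigma$ fixes all nodes, except possibly for one transposed pair. If there is such a pair, then $\age(\sigma|H)<1/2$. If $\sigma$ exchanges the branches of a fixed node, then $\sigma^2$ acts non-trivially on their tangent lines, because $a_o>0$.

\emph{Step 1: every component is preserved.} Suppose $\sigma X\ne X$, and let $d$ be the number of moduli of $(X,P_X)$. The orbit of $X$ contributes at least $d/2$ to the age. Every fixed node on $X$ joins $X$ to $\sigma X$. If there is no transposed pair, then $C=X\cup\sigma X$ and $d\le1$, so $g\le3$.

If there is a transposed pair, then $d=0$, so $X$ is a line with three points. At most two of them are branches of transposed nodes, so one belongs to a fixed node. The map $\sigma^2$ fixes this point and is not the identity on $X$. So it exchanges the other two points, which must belong to the transposed nodes. Then $C=X\cup\sigma X$ has genus $2$.

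\emph{Step 2: every branch is fixed.} Otherwise, since $a_o>0$, there is a component $X$ on which $\sigma^2\ne1$ and such that $P_X$ contains an orbit of length $2$ or $4$. Length $4$ requires a transposed pair. By the result quoted above, $X$ has genus at most $1$.

If $X$ is rational, then $\sigma$ is a rotation of order $4$, the orbit has length $4$, and the eigenvalue $-1$ occurs in $H$. If $X$ has genus $1$, let $\zeta$ be the action of $\sigma$ on vector fields. Then $\zeta^2$ and $-\zeta$ occur in $H$. Either $\zeta=1$ and the orbit has length $4$, or $\zeta$ has order $4$ or $6$.

In all cases $\age(\sigma|H)\ge1/2$, so there is no transposed pair. Hence the orbit has length $2$, the genus of $X$ is $1$, and $\zeta$ has order $4$ or $6$. As $g\ge4$, the set $P_X$ contains a second orbit, which adds the eigenvalue $\zeta$. But $\zeta^2,-\zeta,\zeta$ together have age at least $1$.

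\emph{Step 3: conclusion.} A component $X$ on which $\sigma\ne1$ is not rational, since it would have three fixed points. Let $\zeta=e^{2\pi ia}$ be the action on the tangent line at a point of $P_X$. In genus $1$ the eigenvalues are $\zeta^2$, and $\zeta$ with multiplicity $\#P_X-1$. So the only possibilities of age less than $1$ are:
\begin{enumerate}
\item[(i)] genus $1$ and $\#P_X=1$;
\item[(ii)] genus $1$, $\#P_X=2$ and $a=1/2$ or $1/4$, of age $1-a$;
\item[(iii)] genus $2$, $\#P_X=1$ and $a=1/2$, of age $1-a$.
\end{enumerate}
At most one component is of kind (ii) or (iii). Since $g\ge4$, the map $\sigma$ is the identity on some component. So some node joins such a component to an $X$ as above, and at this node $a_o=a$.

In case (i) this gives $\mu\ge4a+\{2a\}\ge1$, because $a\in\{\frac16,\frac14,\frac13,\frac12,\frac23,\frac34,\frac56\}$. In cases (ii) and (iii), if the node is separating, it contributes at least $a$. If it is not, we are in case (ii) and the other node of $X$ is non-separating too. That node cannot lead to a component of kind (i), so it also leads to a component on which $\sigma=1$. The two nodes then contribute $a/2$ each. In all cases $\mu\ge1$, a contradiction.
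\end{proof}

\end{document}
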